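\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Val}{Val}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}^\infty}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}

\title{Natural operations on smooth valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 {\it Mathematics subject classification}: 52B45, 53C65, 53D10, 58A32}

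\begin{document}

\begin{abstract}
We show that the Alesker product and the Euler-Verdier involution generate all natural multilinear operations on smooth valuations on manifolds. Together with a smooth functional calculus, they also generate the regular nonlinear ones. This gives an axiomatic characterization of the Alesker product. For translation invariant valuations, we characterize product and convolution by linear equivariance.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of differential forms is forced by diffeomorphism invariance. Palais \cite{palais} proved this for linear operators. After work of Kol\'a\v{r}-Michor-Slov\'ak \cite{kms} and Freed-Hopkins \cite{freed_hopkins}, Navarro-Sancho \cite{navarro_sancho} showed that the regular natural operations on any number of forms of positive degree are generated by the wedge product and the exterior derivative.

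Bernig \cite{bernig} classified the natural linear operators between forms on contact manifolds, among which is the Rumin operator. His motivation was Alesker's theory of valuations on manifolds, whose basic operations are expressed through the Rumin operator of the cosphere bundle. This leads to the question of which natural operations exist on valuations themselves, and in particular whether the Alesker product is the only possible product. We answer both questions here.

We first recall the objects involved; see \cite{alesker2, alesker4, alesker_bernig, alesker_fu}. Let $X$ be a manifold of dimension $n\geq 2$. Its cosphere bundle $\pi:\PP_X\to X$ is a contact manifold of dimension $2n-1$. A compact submanifold with corners $P\subset X$ has a conormal cycle $N(P)$ in $\PP_X$. A smooth valuation is a real valued functional $\mu=[\omega,\phi]$ of the form
\begin{displaymath}
 \mu(P)=\int_{N(P)}\omega+\int_P\phi, \qquad \omega\in\Omega^{n-1}(\PP_X),\ \phi\in\Omega^n(X).
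\end{displaymath}
We write formulas for oriented $X$; in general the forms are twisted by the orientation bundle. Examples are smooth measures, the Euler characteristic $\chi$, and the intrinsic volumes $V_0,\ldots,V_n$ of $\R^n$. Smooth valuations form a sheaf, and the space $\V(X)$ of global sections is a Fr\'echet space in the quotient topology.

The Alesker product makes $\V(X)$ a commutative Fr\'echet algebra with unit $\chi$. The Euler-Verdier involution is the algebra automorphism $\sigma[\omega,\phi]:=(-1)^n[\iota^*\omega,\phi]$, where $\iota$ is the fiberwise antipodal map. We set
\begin{displaymath}
 \mu^\pm:=\tfrac12(\mu\pm\sigma\mu).
\end{displaymath}

Let $\Man_n$ be the category of $n$-dimensional manifolds and open embeddings. The pull-back $\Phi^*\mu(P):=\mu(\Phi P)$ makes $\V$ a contravariant functor on it.

\begin{Definition}
A natural operation in $m$ arguments is a natural transformation $T:(\V)^m\to\V$ of set valued functors on $\Man_n$. It is regular if every $T:\V(X)^m\to\V(X)$ is a smooth map of Fr\'echet spaces. We write $\Nat^n_m$ for the space of natural operations which are linear in each argument.
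\end{Definition}

Elements of $\Nat^n_m$ are not assumed to be continuous. Regularity is equivalent to mapping smooth curves to smooth curves \cite{kriegl_michor}, so it is the analogue of the condition used in \cite{kms, navarro_sancho}.

\begin{MainTheorem}\label{thm_multilinear}
The operations
\begin{displaymath}
 (\mu_1,\ldots,\mu_m)\mapsto\mu_1^{\epsilon_1}\cdots\mu_m^{\epsilon_m},\qquad \epsilon_i\in\{+,-\},
\end{displaymath}
with at most $n$ minus signs form a basis of $\Nat^n_m$.
\end{MainTheorem}

For $m=1$ this is a Palais theorem for valuations: the natural linear operators are spanned by $\mathrm{id}$ and $\sigma$. For $m=2$ we obtain the following.

\begin{Corollary}\label{cor_product}
Let $\star$ be a natural bilinear operation having $\chi$ as a two-sided unit. Then there is $\lambda\in\R$ such that
\begin{displaymath}
 \mu_1\star\mu_2=\mu_1\cdot\mu_2+(\lambda-1)\,\mu_1^-\cdot\mu_2^-.
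\end{displaymath}
In particular, $\star$ is continuous, commutative and associative. It is the Alesker product if and only if $V_1\star V_1=\frac{\pi}{2}V_2$ on $\R^n$.
\end{Corollary}

Alesker-Bernig \cite{alesker_bernig} showed that entire functions can be applied to a smooth valuation. In Proposition \ref{prop_calculus} we define $F(\mu_1,\ldots,\mu_m)$ for every $F\in C^\infty(\R^m)$. This accounts for all regular operations.

\begin{MainTheorem}\label{thm_nonlinear}
The regular natural operations in $m$ arguments are precisely
\begin{displaymath}
 T(\mu_1,\ldots,\mu_m)=\sum_{|\beta|\leq n}F_\beta(\mu_1^+,\ldots,\mu_m^+)\cdot(\mu_1^-)^{\beta_1}\cdots(\mu_m^-)^{\beta_m},
\end{displaymath}
where the functions $F_\beta\in C^\infty(\R^m)$ are uniquely determined by $T$.
\end{MainTheorem}

Our last theorem concerns the space $\Val\subset\V(\R^n)$ of translation invariant smooth valuations. It is the direct sum of the subspaces $\Val_k^\epsilon$ of valuations of degree $0\leq k\leq n$ with $\mu(-P)=\epsilon\mu(P)$. Besides the product, it carries the Bernig-Fu convolution $*$ \cite{bernig_fu06}.

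\begin{MainTheorem}\label{thm_translation}
\begin{enumerate}
\item[(i)] Every continuous $\GL(n)$-equivariant multilinear map $\Val_{k_1}^{\epsilon_1}\times\cdots\times\Val_{k_m}^{\epsilon_m}\to\Val$ is a multiple of the Alesker product.
\item[(ii)] Let $n\geq4$ and $1\leq j,k,l\leq n-1$. A continuous $\SL(n)$-equivariant bilinear map $\Val_k^{\epsilon}\times\Val_l^{\epsilon'}\to\Val_j$ is a multiple of the product if $j=k+l$, a multiple of the convolution if $j=k+l-n$, and zero otherwise.
\end{enumerate}
\end{MainTheorem}

In \cite{bernig, navarro_sancho}, the operations are differential operators, and their symbols are found by finite-dimensional invariant theory. An operation on valuations is local on $X$ but need not be local on $\PP_X$; the product is an integral transform along the fibers. We therefore evaluate an operation on averages of sublevel sets. This attaches to it an invariant distribution on a space of jets of $m+1$ functions. A weight count for an anisotropic dilation shows that this distribution is determined by the locus where the differentials of the functions satisfy exactly one linear relation. There it depends on $2^m$ constants, and Stokes' theorem forces them to be equal.

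Some comments on the hypotheses are in order.
\begin{enumerate}
\item Naturality is required in one dimension only. The resulting operations nevertheless exist in all dimensions and commute with restriction to submanifolds. This differs from the contact case, where most of the operators in \cite{bernig} depend on the dimension.
\item Orientation reversing maps are needed. On oriented manifolds, the functions $f_i(x):=\mu_i(\{x\})$ give the further operation $[0,\ed f_1\wedge\ldots\wedge\ed f_n]$. On a fixed compact manifold there are also non-local equivariant operators such as $\mu\mapsto\mu(X)\chi$. We do not treat these variants.
\item We do not know whether regularity can be dropped in Theorem \ref{thm_nonlinear}.
\item Theorem \ref{thm_translation} (ii) is false for $n=3$. An additional skew-symmetric operation is given at the end of Section \ref{sec_translation}.
\end{enumerate}

The product is the main tool in the computation of kinematic formulas, for instance in complex space forms \cite{bernig_fu11, bernig_fu_solanes}. It was constructed by Alesker \cite{alesker04, alesker1} and Alesker-Fu \cite{alesker_fu}, and expressed through the Rumin operator in \cite{alesker_bernig}. Its relation to the intersection of sets was established in \cite{alesker_bernig, fu} and, for subanalytic sets, by Bernig-Lebovici \cite{bernig_lebovici}. These works specify the product by a formula or by its values on special valuations. Corollary \ref{cor_product} shows that, up to one constant, any natural construction with unit $\chi$ leads to the same product.

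\subsection{Plan of the paper}
Section \ref{sec_construction} describes valuations through the Rumin operator and constructs the functional calculus. Continuity of multilinear operations is proved in Section \ref{sec_peetre}. Averages of sublevel sets are introduced in Section \ref{sec_averages}. In Section \ref{sec_kernels} we define the kernel of an operation and deduce Theorems \ref{thm_multilinear} and \ref{thm_nonlinear} from a dimension bound, whose proof occupies Sections \ref{sec_classification} and \ref{sec_stokes}. Section \ref{sec_translation} contains the proof of Theorem \ref{thm_translation}.

\section{Construction of natural operations}
\label{sec_construction}

For a function $g$ without critical points, let $\gamma_g(x):=(x,[\ed g_x])\in\PP_X$. We use outer conormals, so that $N(P)=\gamma_g(\partial P)$ for $P=\{g\leq0\}$.

A form on $\PP_X$ is called vertical if it is a multiple of a contact form $\alpha$. For $\omega\in\Omega^{n-1}(\PP_X)$ there is a unique form $\Q\omega$ such that $\Q\omega-\omega$ and $\D\omega:=\ed\Q\omega$ are vertical. Both $\Q$ and $\D$ are differential operators \cite{rumin}. For $\mu=[\omega,\phi]$ put
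\begin{displaymath}
 f_\mu(x):=\mu(\{x\}),\qquad \tau_\mu:=\D\omega+\pi^*\phi.
\end{displaymath}
The theorem of Bernig-Br\"ocker \cite{bernig_broecker} says that $\mu=0$ if and only if $f_\mu=0$ and $\tau_\mu=0$. We have $f_\chi=1$ and $\tau_\chi=0$. We write $\ev_x\mu$ for the pair consisting of $f_\mu(x)$ and the values of $\tau_\mu$ at the points of $\pi^{-1}(x)$.

Up to a sign depending only on $n$, $f_\mu$ is the fiber integral of $\Q\omega$. By Stokes' theorem we may therefore orient $\PP_X$ in such a way that $(f,\tau)=(f_\mu,\tau_\mu)$ always satisfies
\begin{equation}\label{eq_compatibility}
 \int_{\PP_X}\pi^*\beta\wedge\tau=\int_Xf\,\ed\beta,\qquad\beta\in\Omega_c^{n-1}(X).
\end{equation}

The next two lemmas are variants of known facts, compare \cite{alesker_bernig, bernig_broecker}.

\begin{Lemma}\label{lemma_pairs}
The map $\mu\mapsto(f_\mu,\tau_\mu)$ is a topological isomorphism from $\V(X)$ onto the closed subspace of $C^\infty(X)\times\Omega^n(\PP_X)$ of pairs $(f,\tau)$ such that $\tau$ is closed and vertical and \eqref{eq_compatibility} holds.
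\end{Lemma}

\proof
Let $(f,\tau)$ be such a pair. Over a ball $U$ we have $H^n(\PP_U)=0$, so $\tau=\ed\omega$. As $\tau$ is vertical, $\tau=\D\omega$. By \eqref{eq_compatibility}, $f-f_{[\omega,0]}$ is a constant $c$, and $[\omega,0]+c\chi$ corresponds to $(f,\tau)$ over $U$. These local valuations are unique and hence glue. The open mapping theorem finishes the proof.
\endproof

For $U\subset\R^n$ open and $\mu\in\V(U)$, define a function $E_\mu(g)$ by
\begin{displaymath}
 \gamma_g^*\tau_\mu=E_\mu(g)\,\ed x_1\wedge\ldots\wedge\ed x_n.
\end{displaymath}
Its value at $x$ depends only on $x$, $\ed g_x$ and the Hessian of $g$ at $x$, and is polynomial in the Hessian. For a diffeomorphism $\Phi$ we have
\begin{equation}\label{eq_density}
 E_{\Phi^*\mu}(g\circ\Phi)=|\det\ed\Phi|\;E_\mu(g)\circ\Phi.
\end{equation}
If $g$ has no critical points in $\{s\leq g\leq t\}$, Stokes' theorem gives
\begin{equation}\label{eq_stokes}
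 \mu(\{g\leq t\})-\mu(\{g\leq s\})=\int_{\{s\leq g\leq t\}}E_\mu(g)\,\ed x,
\end{equation}
provided that these sets are compact or that $\omega,\phi$ have compact supports.

\begin{Lemma}\label{lemma_E}
If $u$ is a positive function, then $E_\mu(ug)=E_\mu(g)$ on $\{g=0\}$. If $E_\mu(g)(x)=0$ for all $g$, then $\tau_\mu$ vanishes over $x$.
\end{Lemma}

\proof
Take $\alpha=\langle v,\ed x\rangle$ on $\PP_U=U\times S^{n-1}$ and write $\tau_\mu=\alpha\wedge\zeta$. Then $\gamma_g^*\tau_\mu=|\ed g|^{-1}\ed g\wedge\gamma_g^*\zeta$. This only involves the restriction of $\gamma_g$ to a level set, which gives the first claim.

Since $\ed\tau_\mu=0$, we have $\ed\alpha\wedge\zeta=0$ on each contact plane, so $\zeta$ is primitive there. The hypothesis of the second claim says that $\zeta$ vanishes on all Lagrangian subspaces transversal to the fiber, hence on all Lagrangian subspaces. The primitive $(n-1)$-forms with this property form a proper invariant subspace of an irreducible representation of the symplectic group. Thus $\zeta$ vanishes on the contact planes over $x$.
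\endproof

We will need Taylor expansions of valuations. On $\R^n$ let $s_t(x):=tx$ and $s_t(x,v):=(tx,v)$. The curve $s_t^*\mu:=[s_t^*\omega,s_t^*\phi]$ is smooth in $t$, and for $t>0$ it is the pull-back of $\mu$. Let $\mu^{(k)}$ be its $k$-th Taylor coefficient at $t=0$, and set
\begin{displaymath}
 \Theta\mu:=\mu^{(0)}+\ldots+\mu^{(n)}.
\end{displaymath}
The pair corresponding to $\mu^{(k)}$ consists of those terms of the Taylor series of $(f_\mu,\tau_\mu)$ in $x$ for which the degree in $x$ and the number of factors $\ed x_i$ add up to $k$. Consequently
\begin{displaymath}
 \mu^{(0)}=f_\mu(0)\chi,\qquad\Theta\circ\Theta=\Theta,\qquad\ev_0\Theta\mu=\ev_0\mu.
\end{displaymath}
Moreover, $\Theta\mu$ depends only on the $x$-derivatives of order $\leq n$ of $(f_\mu,\tau_\mu)$ at $x=0$. Cutting off the forms, we see that $\mu^{(k)}$ and $\Theta\mu$ are defined, and continuous in $\mu$, for valuations on any neighborhood of $0$.

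\begin{Lemma}\label{lemma_taylor}
Let $T\in\Nat^n_m$ be continuous and let $\mu_1,\ldots,\mu_m$ be smooth valuations near $0\in\R^n$. Then
\begin{displaymath}
 \ev_0T(\mu_1,\ldots,\mu_m)=\sum_{k_1+\ldots+k_m\leq n}\ev_0T\big(\mu_1^{(k_1)},\ldots,\mu_m^{(k_m)}\big),
\end{displaymath}
and $T(\mu_1,\ldots,\mu_m)^{(0)}=T\big(\mu_1^{(0)},\ldots,\mu_m^{(0)}\big)$. In particular, $\ev_0T(\mu_1,\ldots,\mu_m)$ does not change when $\mu_i$ is replaced by $\Theta\mu_i$, and it vanishes if more than $n$ of the numbers $f_{\mu_i}(0)$ vanish.
\end{Lemma}

\proof
Since $T$ commutes with restrictions, we may assume that the $\mu_i$ are defined on $\R^n$. Compare Taylor coefficients in $s_t^*T(\mu_1,\ldots,\mu_m)=T(s_t^*\mu_1,\ldots,s_t^*\mu_m)$.
\endproof

We recall from \cite{alesker04, alesker2} that $f_{\sigma\mu}=f_\mu$, that $\sigma V_k=(-1)^kV_k$, and that $V_1^k$ is a non-zero multiple of $V_k$ for $k\leq n$, with $V_1^2=\frac\pi2V_2$.

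\begin{Lemma}\label{lemma_independence}
The operations in Theorem \ref{thm_multilinear} are linearly independent. A product with more than $n$ minus signs vanishes.
\end{Lemma}

\proof
Insert $\chi$ or $V_1$ in each argument, with $V_1$ at most $n$ times. Exactly one of the operations is non-zero on this tuple, namely the one whose minus signs are at the places of $V_1$. The second statement follows from $f_{\mu^-}=0$ and Lemma \ref{lemma_taylor}, applied to the product.
\endproof

\begin{Proposition}\label{prop_calculus}
Let $\mu=(\mu_1,\ldots,\mu_m)\in\V(X)^m$. The map $F\mapsto F(\mu)$ extends uniquely from polynomials to a continuous algebra homomorphism $C^\infty(\R^m)\to\V(X)$. For fixed $F$, the operation $\mu\mapsto F(\mu)$ is natural and regular.
\end{Proposition}

\proof
Let $F$ be a polynomial, $x\in X$ and $c(x):=(f_{\mu_1}(x),\ldots,f_{\mu_m}(x))$. Expand $F(\mu)$ in powers of $\mu-c(x)\chi$. By Lemma \ref{lemma_taylor}, the terms of degree $>n$ are killed by $\ev_x$. Therefore
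\begin{displaymath}
 \ev_xF(\mu)=\sum_{|\beta|+|\kappa|\leq n}\frac{(-c(x))^\beta\,(\partial^{\beta+\kappa}F)(c(x))}{\beta!\,\kappa!}\,\ev_x(\mu^\kappa).
\end{displaymath}
For any smooth $F$, the right hand side defines an element of $C^\infty(X)\times\Omega^n(\PP_X)$ which depends continuously on $F$ and smoothly on $\mu$. Polynomials are dense in $C^\infty(\R^m)$, so this element is a valuation by Lemma \ref{lemma_pairs}. Multiplicativity and naturality pass to the limit.
\endproof

\section{Automatic continuity}
\label{sec_peetre}

The gluing argument from the proof of Peetre's theorem \cite{peetre} applies to valuations, because the fibers of $\PP_X$ are compact.

\begin{Proposition}\label{prop_continuity}
Every $T\in\Nat^n_m$ is continuous.
\end{Proposition}

\proof
Since $[0,\ed\beta]=[\pi^*\beta,0]$, the map $\omega\mapsto[\omega]:=[\omega,0]$ is onto $\V(\R^n)$, and hence open. Let $|\ev_x\mu|:=|f_\mu(x)|+\max_{\pi^{-1}(x)}|\tau_\mu|$. We claim that there are an open ball $B$ and constants $k,C$ with
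\begin{equation}\label{eq_peetre}
 |\ev_xT([\omega_1],\ldots,[\omega_m])|\leq C\prod_i\|\omega_i\|_{C^k}
\end{equation}
for all $x\in B$ and all $\omega_i\in\Omega^{n-1}_c(\PP_B)$.

Suppose not, and take disjoint balls $B_k$ converging to a point. There are $x_k\in B_k$ and forms $\omega_{i,k}\in\Omega^{n-1}_c(\PP_{B_k})$ with $\|\omega_{i,k}\|_{C^k}\leq2^{-k}$ for which the left hand side of \eqref{eq_peetre} is at least $k$. The forms $\omega_i:=\sum_k\omega_{i,k}$ are smooth. By naturality under the inclusions of the $B_k$, the valuation $\mu:=T([\omega_1],\ldots,[\omega_m])$ satisfies $|\ev_{x_k}\mu|\geq k$. This is impossible, since $|\ev_x\mu|$ is locally bounded.

Using \eqref{eq_peetre}, a cut-off function and a chart, we find that $\ev_x\circ T$ is continuous for every point $x$ of every $X$. The maps $\ev_x$ separate valuations. By the closed graph theorem $T$ is separately continuous, and on Fr\'echet spaces this implies continuity.
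\endproof

\section{Averages of sublevel sets}
\label{sec_averages}

Let $\Pol$ be the space of polynomials on $\R^n$ of degree $\leq n+2$. We write $p\in\Pol$ as
\begin{displaymath}
 p=c+\xi+h,
\end{displaymath}
with $c$ constant, $\xi$ linear and $h$ the sum of the terms of degree $\geq2$. Let $J:=\{\xi\neq0\}\subset\Pol$. We denote by $j_xg\in\Pol$ the Taylor polynomial of $g(x+\cdot)$ at $0$, and identify smooth measures on $\Pol$ with their densities.

\begin{Definition}
Let $U\subset\R^n$ be open. An admissible measure on $U$ is a compactly supported smooth signed measure $\nu$ on a finite-dimensional affine subspace $A\subset C^\infty(U)$ such that $j_xA=\Pol$ and $j_x(\spt\nu)\subset J$ for all $x\in U$.
\end{Definition}

In this case $\nu_x:=(j_x)_*\nu\in C_c^\infty(J)$ depends smoothly on $x$. Composing the functions in $A$ with a diffeomorphism $\Phi$ gives an admissible measure $\Phi^*\nu$. The following construction is modeled on the kinematic valuations of Fu \cite{fu}.

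\begin{Proposition}\label{prop_averages}
For an admissible measure $\nu$ there is a unique $\mu_\nu\in\V(U)$ whose pair $(f,\tau)$ satisfies
\begin{displaymath}
 f(x)=\nu\{g:g(x)\leq0\},\qquad\int_{\PP_U}\eta\wedge\tau=\int_A\int_{\partial\{g\leq0\}}\gamma_g^*\eta\;\ed\nu(g)
\end{displaymath}
for all $\eta\in\Omega_c^{n-1}(\PP_U)$. We have $\Phi^*\mu_\nu=\mu_{\Phi^*\nu}$. If $0\in U$, then $\Theta\mu_\nu$ depends only on $\nu_0$.
\end{Proposition}

\proof
The inner integral equals $\int_U\delta(g)\,\ed g\wedge\gamma_g^*\eta$. If $j_xg=c+\xi+h$, then the form $\ed g\wedge\gamma_g^*\eta$ has density $\langle\eta(x,[\xi]),R(\xi,h)\rangle$ at $x$. Here the $(n-1)$-vector $R$ is smooth in $\xi\neq0$ and is a polynomial of degree $\leq n-1$ in the quadratic part of $h$. Hence $f$, and the $(n-1)$-vector field on $U\times S^{n-1}$ dual to $\tau$, are given by
\begin{equation}\label{eq_explicit}
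 \int_{\{c\leq0\}}\nu_x(p)\,\ed p\qquad\text{and}\qquad\int_0^\infty\!\!\int R(sv,h)\,\nu_x(0,sv,h)\,s^{n-1}\,\ed h\,\ed s.
\end{equation}
Both are smooth. Taking $\eta$ exact, vertical, or of the form $\pi^*\beta$ shows that $\tau$ is closed, that it is vertical, and that \eqref{eq_compatibility} holds. So $\mu_\nu$ exists by Lemma \ref{lemma_pairs}. Its definition is invariant under diffeomorphisms; a change of orientation reverses both $\tau$ and $\partial\{g\leq0\}$.

The expressions \eqref{eq_explicit} only involve the image $\bar\nu_x$ of $\nu_x$ in the space of $2$-jets. For a smooth function $F$ on this space, the $x$-derivatives of order $\leq n$ of $\int F\,\ed\bar\nu_x=\int F(j_x^2g)\,\ed\nu(g)$ at $0$ are integrals of functions of $j_0g$. Thus $\nu_0$ determines the derivatives of order $\leq n$ of $\bar\nu_x$ at $0$, and therefore $\Theta\mu_\nu$.
\endproof

Every $\rho\in C_c^\infty(J)$ is admissible on a small ball around $0$, with $A=\Pol$ and $\rho_0=\rho$. We define
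\begin{displaymath}
 M:C_c^\infty(J)\to\V(\R^n),\qquad M\rho:=\Theta\mu_\rho.
\end{displaymath}
Then $\Theta\mu_\nu=M\nu_0$ for every admissible $\nu$.

\begin{Lemma}\label{lemma_M}
The map $M$ is continuous and invariant under push-forward by $p\mapsto tp$, $t>0$. If $\spt\rho\subset\{c\neq0\}$, then $M\rho\in\R\chi$. If $|\lambda|\geq2n$, then $M(\partial_h^\lambda\rho)=0$.
\end{Lemma}

\proof
Continuity follows from \eqref{eq_explicit} and Lemma \ref{lemma_pairs}. The functions $p$ and $tp$ have the same sublevel set at level $0$. If $\spt\rho\subset\{c\neq0\}$, then $f$ is constant and $\tau=0$ near $0$.

For the last claim note that $\rho_x(p)=\rho(p(\cdot-x))$. An $x$-derivative of order $\leq n$ at $0$ is therefore of the form $L\rho$, where $L$ is a differential operator on $\Pol$ with polynomial coefficients of degree $\leq n$. Integration by parts gives $\int q(h)\,L\partial_h^\lambda\rho\,\ed h=0$ for each polynomial $q$ of degree $\leq n-1$. Now use \eqref{eq_explicit}.
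\endproof

\begin{Proposition}\label{prop_dense}
Let $\ell$ be a continuous linear functional on $\V(\R^n)$ such that $\ell\circ\Theta=\ell$ and $\ell\circ M=0$. Then $\ell=0$.
\end{Proposition}

\proof
Through $\Theta$, we regard $\ell$ as a functional on germs at $0$. It vanishes on all $\mu_\nu$. Let $U$ be the open unit ball. By Lemma \ref{lemma_pairs} and the Hahn-Banach theorem, $\ell$ is given by applying to $(f_\mu,\tau_\mu)$ a pair of currents with compact supports over $\frac12U$. Let $\ell'(\mu)$ be the average of $\ell(\Phi^*\mu)$ with respect to a smooth probability measure on rigid motions $\Phi$ close to the identity. It suffices to show that each such $\ell'$ vanishes. Rigid motions act transitively on $\PP_{\R^n}$, so
\begin{displaymath}
 \ell'(\mu)=\int_Uf_\mu\,\phi+\int_{\PP_U}\omega\wedge\tau_\mu
\end{displaymath}
with smooth compactly supported forms $\omega,\phi$. As $\tau_\mu$ is vertical, we may assume $\omega=\Q\omega$.

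Put $\psi:=[\omega,\phi]$. For $\nu$ admissible on $U$ we have
\begin{displaymath}
 0=\ell'(\mu_\nu)=\int\psi(\{g\leq0\})\,\ed\nu(g).
\end{displaymath}
Let $g$ be smooth without critical points on $\bar U$. Letting $\nu$ concentrate at $g$ in $g+\Pol$, we get $\psi(\{g\leq0\})=0$. Apply this to $ug-t$, with $u$ close to $1$ in $C^1(\bar U)$, and differentiate at $t=0$. By \eqref{eq_stokes} and Lemma \ref{lemma_E},
\begin{displaymath}
 \int_U\delta(g)\,u^{-1}E_\psi(g)\,\ed x=0.
\end{displaymath}
Varying $u$, we see that $E_\psi(g)=0$ on $\{g=0\}$. Adding constants to $g$, it vanishes on $U$. This applies to quadratic polynomials with prescribed non-zero differential at a point and small Hessian. Since $E_\psi$ is polynomial in the Hessian, Lemma \ref{lemma_E} yields $\tau_\psi=\ed\omega+\pi^*\phi=0$.

Taking $g<0$ on $\bar U$ gives $\int\phi=0$, so $\phi=\ed\beta$ with $\beta$ compactly supported. The form $\omega+\pi^*\beta$ is closed and $H_c^{n-1}(U\times S^{n-1})=0$. Hence $\omega=\ed\kappa-\pi^*\beta$ with $\kappa$ compactly supported. Now $\ell'=0$ follows from $\ed\tau_\mu=0$ and \eqref{eq_compatibility}.
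\endproof

\section{Kernels of natural operations}
\label{sec_kernels}

Call $T\in\Nat^n_m$ reduced if it vanishes whenever one of its arguments is $\chi$.

\begin{Proposition}\label{prop_reduced}
For $1\leq m\leq n$, the space of reduced elements of $\Nat^n_m$ has dimension at most one.
\end{Proposition}

The proof will be completed in Section \ref{sec_stokes}. We first derive the main results on manifolds from it.

\proof[Proof of Theorem \ref{thm_multilinear}]
By Lemma \ref{lemma_independence}, it remains to show that the products span $\Nat^n_m$. We use induction on $m$. An operation without arguments is a valuation with $s_t^*\mu=\mu$ on $\R^n$, so it is a multiple of $\chi$.

Let $m\geq1$ and $T_0\in\Nat^n_m$. Define successively
\begin{displaymath}
 T_i(\mu_1,\ldots,\mu_m):=T_{i-1}(\mu_1,\ldots,\mu_m)-\mu_i^+\cdot T_{i-1}(\mu_1,\ldots,\chi,\ldots,\mu_m),
\end{displaymath}
with $\chi$ in the $i$-th place. Then $T_i$ vanishes if one of the first $i$ arguments is $\chi$, so $T_m$ is reduced. By induction, $T_0-T_m$ is a linear combination of products. If $m>n$, then $T_m=0$ by Proposition \ref{prop_continuity} and Lemma \ref{lemma_taylor}, since each summand there has some $k_i=0$. If $m\leq n$, then $\mu_1^-\cdots\mu_m^-$ is reduced and non-zero, and $T_m$ is a multiple of it by Proposition \ref{prop_reduced}.
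\endproof

\proof[Proof of Corollary \ref{cor_product}]
Expand $\star$ in the basis of Theorem \ref{thm_multilinear}. The unit condition says that the coefficients of $\mu_1^+\mu_2^+$, $\mu_1^+\mu_2^-$ and $\mu_1^-\mu_2^+$ equal $1$. The last coefficient $\lambda$ is given by $V_1\star V_1=\lambda V_1^2$. For three eigenvectors of $\sigma$, of which $q$ have eigenvalue $-1$, both triple products equal $\lambda^{\lfloor q/2\rfloor}\mu_1\mu_2\mu_3$.
\endproof

\proof[Proof of Theorem \ref{thm_nonlinear}]
The displayed operations are natural and regular by Proposition \ref{prop_calculus}. Conversely, let $T$ be natural and regular, and let $c\in\R^m$. Pull-backs are continuous linear maps fixing $c\chi:=(c_1\chi,\ldots,c_m\chi)$. Hence the partial derivatives of $T$ at $c\chi$ are natural multilinear operations. By Theorem \ref{thm_multilinear}, the formal Taylor series of $\psi\mapsto T(c\chi+\psi)$ has the form
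\begin{displaymath}
 \sum_\kappa\sum_{|\beta|\leq n}a_{\kappa\beta}(c)\,(\psi^+)^\kappa(\psi^-)^\beta,\qquad a_{\kappa\beta}(c)\in\R.
\end{displaymath}
On $\R^n$ consider the smooth map $\Psi(c,u):=T(c_1\chi+u_1V_1,\ldots,c_m\chi+u_mV_1)$. Then
\begin{equation}\label{eq_coefficients}
 \partial_c^\kappa\partial_u^\beta\Psi(c,0)=\kappa!\,\beta!\,a_{\kappa\beta}(c)\,V_1^{|\beta|}.
\end{equation}
Since $V_1^{|\beta|}\neq0$, the function $F_\beta:=a_{0\beta}$ is smooth and $a_{\kappa\beta}=\partial^\kappa F_\beta/\kappa!$.

For the operation in the theorem we have $\Psi(c,u)=\sum F_\beta(c)u^\beta V_1^{|\beta|}$, so \eqref{eq_coefficients} recovers its functions $F_\beta$. This proves uniqueness. After subtracting such an operation, we may assume that all derivatives of $T$ vanish at all points $c\chi$.

Let $\mu\in\V(\R^n)^m$. The smooth curve $s_t^*\mu$ starts at such a point. Therefore $s_t^*T(\mu)=T(s_t^*\mu)$, $t\geq0$, vanishes to infinite order at $t=0$. Thus $\Theta T(\mu)=0$ and $\ev_0T(\mu)=0$. By naturality, $T=0$.
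\endproof

Let now $T\in\Nat^n_m$ be reduced, with $1\leq m\leq n$. Set
\begin{displaymath}
 Y:=\{(p_0,\ldots,p_m)\in J^{m+1}:c_0=0\},\qquad p_i=c_i+\xi_i+h_i.
\end{displaymath}
From now on $c$ stands for $(c_1,\ldots,c_m)$. By Proposition \ref{prop_continuity} and the Schwartz kernel theorem, there is a generalized function $K$ on $Y$, smooth in $p_0$, such that
\begin{equation}\label{eq_kernel}
 E_{T(M\rho_1,\ldots,M\rho_m)}(p_0)(0)=\int K(p_0,\ldots,p_m)\prod_{i=1}^m\rho_i(p_i)\,\ed p_i.
\end{equation}
We call $K$ the kernel of $T$. Let $G$ be the Lie group of $(n+2)$-jets of diffeomorphisms of $\R^n$ fixing $0$. It acts on $\Pol$ by truncated composition.

\begin{Proposition}\label{prop_kernel}
The kernel determines $T$ and has the following properties.
\begin{enumerate}
\item[(K1)] $K(p_0\circ\Phi,\ldots,p_m\circ\Phi)=|\det\ed\Phi_0|\,K(p_0,\ldots,p_m)$ for $\Phi\in G$.
\item[(K2)] $K(t_0p_0,\ldots,t_mp_m)=K(p_0,\ldots,p_m)$ for $t_0,\ldots,t_m>0$.
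\item[(K3)] $K$ is supported in $\{c=0\}$.
\item[(K4)] $K$ is a polynomial in $h_0,\ldots,h_m$ whose coefficients are generalized functions of the remaining variables.
\end{enumerate}
\end{Proposition}

\proof
By Lemma \ref{lemma_taylor} and Proposition \ref{prop_averages}, we may replace $M\rho_i$ in \eqref{eq_kernel} by $\mu_\nu$ for any admissible $\nu$ with $\nu_0=\rho_i$. So (K1) follows from $\Phi^*\mu_\nu=\mu_{\Phi^*\nu}$, naturality and \eqref{eq_density}. Properties (K2)--(K4) follow from Lemma \ref{lemma_M} and, in the variable $p_0$, from the definition of $E$.

Suppose that $K=0$. Applying Proposition \ref{prop_dense} to one argument at a time, we get $E_\mu(p_0)(0)=0$ for all $p_0$ and all values $\mu=T(\mu_1,\ldots,\mu_m)$. By Lemma \ref{lemma_E}, $\tau_\mu$ vanishes over $0$. Also $f_\mu(0)=0$ by Lemma \ref{lemma_taylor}, as $T$ is reduced. Hence $\ev_0\circ T=0$, and $T=0$ by naturality.
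\endproof

\section{Classification of invariant kernels}
\label{sec_classification}

We use the standard method for invariant distributions, which goes back to Bruhat \cite{bruhat}: restrict to a slice, and expand in normal derivatives along the support.

\begin{Lemma}\label{lemma_slice}
Let a Lie group act on a manifold $Z$, and let $S$ be a fiber of an equivariant map from $Z$ onto a homogeneous space. Let $u$ be an equivariant generalized function on $Z$ with values in a finite-dimensional representation. Then $u$ has a restriction $u|_S$, supported in $S\cap\spt u$, which determines $u$. Restriction commutes with diffeomorphisms preserving $S$ and with vector fields tangent to $S$.
\end{Lemma}

\proof
Let $z\mapsto g_z$ be a local section of the group over the homogeneous space, passing through the identity. The map $(z,s)\mapsto g_zs$ identifies a neighborhood of $S$ with a product. By equivariance, $u$ has the form $g_z\cdot u_S(s)$ there. Thus its wave front set misses the conormal bundle of $S$, and $u_S$ is the restriction in the sense of \cite[Section 8.2]{hormander}. The translates of the neighborhood cover $Z$.
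\endproof

Let $Y'\subset Y$ be the open set where $\xi_1,\ldots,\xi_m$ are linearly independent. Let $\Xi$ be the $m\times n$ matrix with these rows. For $a\in\R^m$ we define the bordered Hessian
\begin{displaymath}
 \Delta(p,a):=\det\begin{pmatrix}\nabla^2\big(p_0-\sum_{i=1}^ma_ip_i\big)(0)&-\Xi^t\\ \Xi&0\end{pmatrix}.
\end{displaymath}

\begin{Proposition}\label{prop_classification}
Let $K$ satisfy {\rm(K1)--(K4)}. There is a function $k$ on $\R^m$, constant on each open orthant, such that on $Y'$
\begin{equation}\label{eq_normal_form}
 K=\delta(c)\int_{\R^m}k(a)\,\delta\Big(\xi_0-\sum_{i=1}^ma_i\xi_i\Big)\,\Delta(p,a)\,\ed a.
\end{equation}
If $k=0$, then $K=0$ on all of $Y$.
\end{Proposition}

\proof
Assume $K\neq0$. Let $r$ be the maximal rank of $(\xi_0,\ldots,\xi_m)$ on $\spt K$, and let $e:=m+1-r$.

For $I\subset\{0,\ldots,m\}$ with $\#I=r$, let $Y_I$ be the open set where the $\xi_i$, $i\in I$, are independent. Write the coordinates of $\R^n$ as $(x,y)$, with $x=(x_i)_{i\in I}$ and $y\in\R^{n-r}$. By the inverse function theorem, $G$ acts transitively on the tuples $(p_i-c_i)_{i\in I}$ arising from $Y_I$. By Lemma \ref{lemma_slice}, $K|_{Y_I}$ is determined by its restriction $K_I$ to the slice
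\begin{displaymath}
 p_i=c_i+x_i\quad(i\in I),\qquad p_j=c_j+\langle a^j,x\rangle+\langle b^j,y\rangle+h_j(x,y)\quad(j\notin I).
\end{displaymath}
Since $\xi_0\neq0$, we have $K_I\neq0$ for some $I$ containing $0$.

By (K3) and the maximality of $r$, each $K_I$ is supported in $\{c=0,b=0\}$. With (K4), we get a unique locally finite expansion
\begin{equation}\label{eq_expansion}
 K_I=\sum_{\kappa,\lambda,q}k_{\kappa\lambda q}(a)\,\partial^\kappa\delta(c)\,\partial^\lambda\delta(b)\,q(h).
\end{equation}
Here $q$ runs over the monomials in the coefficients of the $h_j$, and the $k_{\kappa\lambda q}$ are generalized functions on $(\R^r\setminus\{0\})^e$.

\begin{enumerate}
\item {\bf Case $e\geq2$.} Consider the transformation
\begin{displaymath}
 p_i(x,y)\mapsto t^{-2}p_i(t^2x,ty),\qquad i=0,\ldots,m,\quad t>0.
\end{displaymath}
It preserves the slice and, by (K1) and (K2), multiplies $K_I$ by $t^{n+r}$. It sends $(c,a,b)$ to $(t^{-2}c,a,t^{-1}b)$. The coefficient of $x^\beta y^{\beta'}$ in $h_j$ is multiplied by $t^{2|\beta|+|\beta'|-2}$. This exponent is non-negative, and it vanishes only for the quadratic terms in $y$. Hence each monomial $q$ has a weight $w(q)\geq0$, and each non-zero term of \eqref{eq_expansion} satisfies
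\begin{displaymath}
 n+r=2m+2|\kappa|+e(n-r)+|\lambda|+w(q).
\end{displaymath}
Since $m=r+e-1$, this means that
\begin{equation}\label{eq_weights}
 (e-1)(n-r+2)+2|\kappa|+|\lambda|+w(q)=0.
\end{equation}
This equation holds for any $e$, and it rules out $e\geq2$.

\item {\bf Case $e=0$.} Replace $x_0$ by $tx_0$ and then divide $p_0$ by $t$. As $c_0=0$, this fixes the slice pointwise. It multiplies $K_I$ by $t$, so $K_I=0$, a contradiction.

\item {\bf Case $e=1$.} This is the only remaining case, so $r=m$. Let $j$ be the index not in $I$, write $a=a^j$, and let $H$ be the Hessian of $h_j(0,y)$ at $y=0$. By \eqref{eq_weights}, only terms with $\kappa=0$, $\lambda=0$ and $q$ a monomial in $H$ occur.

Apply (K1) to $y\mapsto Ly$ with $L\in\GL(n-m)$. The factor $\delta(b)$ is multiplied by $|\det L|^{-1}$. The polynomial in $H$ is therefore multiplied by $(\det L)^2$ under $H\mapsto L^tHL$. Such a polynomial is a multiple of $\det H$ on positive definite matrices, hence everywhere. Thus
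\begin{equation}\label{eq_slice_form}
 K_I=k_I(a)\,\delta(c)\,\delta(b)\det H,
\end{equation}
where the last two factors are absent if $m=n$.

For $i\in I$, replace $x_i$ by $tx_i$ and divide $p_i$ by $t$. This sends $(c_i,a_i)$ to $(t^{-1}c_i,ta_i)$, fixes the other variables in \eqref{eq_slice_form}, and multiplies $K_I$ by $t$. Hence $k_I$ is positively homogeneous in $a_i$, of degree $0$ if $i\neq0$ and of degree $1$ if $i=0$.
\end{enumerate}

Take $I=\{1,\ldots,m\}$. Then $k_I$ is constant on each open orthant. Let $k$ be the function with these values. If $k_I-k\neq0$, choose a point of its support with the fewest vanishing coordinates. Near this point, $k_I-k$ is a finite sum of derivatives of the delta function in those coordinates, with coefficients depending on the other ones. This contradicts homogeneity of degree $0$. So $k_I=k$.

The right hand side of \eqref{eq_normal_form} satisfies (K1). Indeed, on its support $p_0-\sum a_ip_i$ has a critical point at $0$, so $\Delta$ is multiplied by $(\det\ed\Phi_0)^2$, while the delta function is multiplied by $|\det\ed\Phi_0|^{-1}$. On the slice we have $\Delta=\det H$, and we recover \eqref{eq_slice_form}. Lemma \ref{lemma_slice} now gives \eqref{eq_normal_form}.

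Finally, suppose $k=0$, and take $I\ni0$ with $K_I\neq0$. The points of the slice with $b=0$ and $a_0\neq0$ belong to $Y'$, where $K$ vanishes. Hence $k_I$ is supported in $\{a_0=0\}$. The derivatives of $\delta(a_0)$ have negative degrees, whereas $k_I$ has degree $1$ in $a_0$. This is a contradiction.
\endproof

\section{Reduction to one constant}
\label{sec_stokes}

Not every function $k$ in Proposition \ref{prop_classification} comes from an operation with values in valuations. To see this, we compute one value of such a valuation in $2^m$ ways.

\proof[Proof of Proposition \ref{prop_reduced}]
Let $T$ be reduced, with kernel $K$ and associated function $k$. The linear map $T\mapsto k$ is injective by Propositions \ref{prop_kernel} and \ref{prop_classification}. It suffices to show that $k$ has the same value on all orthants.

Let $B\subset\R^n$ be the closed unit ball. For $w\in\{\pm1\}^m\subset\R^m\times\{0\}$ put
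\begin{displaymath}
 g(x):=(|x|^2-1)\exp(-\langle w,x\rangle).
\end{displaymath}
Then $B=\{g\leq0\}$. Since $\log(-g)$ is strictly concave inside $B$, the function $g$ has exactly one critical point $z$ in $B$. It is the minimum of $g$, and a negative multiple of $w$.

For $p=(p_1,\ldots,p_m)\in J^m$, consider the Lagrange multiplier map
\begin{align*}
 L_p&:B\times\R^m\to\R^n\times\R^m,\\
 L_p(x,a)&:=\Big(\ed g_x-\sum_ia_i(\ed p_i)_x,\ p_1(x),\ldots,p_m(x)\Big).
\end{align*}
Its Jacobian at $(x,a)$ is the bordered Hessian $\Delta$ of the jets of $g,p_1,\ldots,p_m$ at $x$. For $p_i=x_i$, the only zero of $L_p$ is $(0,w)$, and the Jacobian there is $2^{n-m}$. For $p_i$ close to $x_i$, the multiplier $a$ stays bounded on the zero set. So there is still exactly one zero, it is close to $(0,w)$, and its Jacobian is positive.

Choose smooth probability measures $\rho_i$ on $J$, supported so close to $x_i$ that this holds for all $w$. We also require that the $\rho_i$ are admissible on a neighborhood of $B$, that the $\ed p_i$ are independent there, and that $p_1(z)\neq0$ for each of the $2^m$ points $z$. The valuation
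\begin{displaymath}
 \mu:=T(\mu_{\rho_1},\ldots,\mu_{\rho_m})
\end{displaymath}
does not depend on $w$. Near $z$, $\mu_{\rho_1}$ is a multiple of $\chi$, so $\mu$ vanishes there. By \eqref{eq_stokes}, applied to a small sublevel set $B'$ around $z$,
\begin{displaymath}
 \mu(B)=\int_{B\setminus B'}E_\mu(g)\,\ed x.
\end{displaymath}

Since $T$ commutes with translations, $E_\mu(g)(x)$ is the integral of the generalized function $K(j_xg-g(x),\cdot)$ against the product of the measures $(\rho_i)_x$. After integration against test functions in $p_1,\ldots,p_m$, both sides of \eqref{eq_normal_form} are smooth in $p_0$. For the right hand side this holds because $\xi_0\neq0$ confines $a$ to a compact subset of $\R^m\setminus\{0\}$. Hence \eqref{eq_normal_form} is valid for each fixed $p_0$, and we obtain
\begin{displaymath}
 \mu(B)=\int\left(\int_{(B\setminus B')\times\R^m}k(a)\,\delta(L_p(x,a))\det\ed L_p\;\ed x\,\ed a\right)\prod_i\rho_i(p_i)\,\ed p_i.
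\end{displaymath}
The order of integration may be changed because $L$ is a submersion along its zero set, both in $p$ and in $(x,a)$. The inner integral equals $k(w)$. Thus $k(w)=\mu(B)$ for every $w$.
\endproof

\section{Translation invariant valuations}
\label{sec_translation}

In this section valuations are complex valued; the real case follows by complexification. Let $\HH=\HH^+\oplus\HH^-$ be the space of smooth functions on $\R^n\setminus\{0\}$ which are positively homogeneous of degree $1$, split into even and odd functions. The mixed volume extends from support functions to a continuous multilinear form on $\HH$. Up to a positive factor, $V(h_1,\ldots,h_n)$ is the integral over $S^{n-1}$ of $h_1$ times the mixed discriminant of the tangential Hessians of $h_2,\ldots,h_n$ \cite{schneider}.

If $\eta_1\cdots\eta_n=1$, then $V$ is non-zero on $\HH^{\eta_1}\times\cdots\times\HH^{\eta_n}$. To see this, take all $h_i$ supported in a narrow cone, with $0\neq h_1\geq0$ and $h_i(\xi)=|\xi|$ near $\spt h_1$ for $i\geq2$. The functions $h_i(\xi)+\eta_ih_i(-\xi)$ then have mixed volume $2V(h_1,\ldots,h_n)>0$.

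The next proposition characterizes the mixed volume by invariance. The passage to a distribution follows Goodey-Weil \cite{goodey_weil}, and relatively invariant distributions on matrix spaces are a classical subject \cite{rais}. A characterization by monotonicity is due to Milman-Schneider \cite{milman_schneider}. To our recollection, one by linear invariance has been attributed to unpublished work of Alesker and Schuster. We have not seen that work and claim no priority for the proposition.

\begin{Proposition}\label{prop_mixed}
Let $\theta\in\{0,1\}$ and let $Z$ be a continuous multilinear form on $\HH^{\eta_1}\times\cdots\times\HH^{\eta_n}$ with
\begin{displaymath}
 Z(h_1\circ g,\ldots,h_n\circ g)=(\sgn\det g)^\theta\,|\det g|\,Z(h_1,\ldots,h_n),\qquad g\in\GL(n).
\end{displaymath}
If $\theta=0$, then $Z$ is a multiple of $V$. If $\theta=1$ and some $\eta_i=1$, then $Z=0$.
\end{Proposition}

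\proof
Let $Z\neq0$. Represent it by a generalized function on $(S^{n-1})^n$ of parity $\eta_i$ in the $i$-th variable. Extend this to a generalized function $u$ on $(\R^n\setminus\{0\})^n$, homogeneous of degree $-n-1$ in each variable. Then
\begin{displaymath}
 u(g\xi_1,\ldots,g\xi_n)=(\sgn\det g)^\theta\,|\det g|^{-n-1}u(\xi_1,\ldots,\xi_n).
\end{displaymath}
Let $r$ be the maximal rank on $\spt u$. After reordering, Lemma \ref{lemma_slice} gives a non-zero restriction $u_S$ to the slice
\begin{displaymath}
 \xi_i=e_i\quad(i\leq r),\qquad\xi_j=(a_j,b_j)\in\R^r\times\R^{n-r}\quad(j>r).
\end{displaymath}
It is supported where the square matrix $b$ vanishes.

Suppose $r<n$. The polynomials on square matrices which are invariant under left multiplication by $\SL(n-r)$ are the polynomials in the determinant. Equivariance under $\GL(n-r)$ therefore gives
\begin{displaymath}
 u_S=k(a)\det(\partial_b)^{r+1}\delta(b),\qquad\theta\equiv r+1\mod 2.
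\end{displaymath}
Invariance under the shears $(a_j,b_j)\mapsto(a_j+Ab_j,b_j)$ reads $\sum_jb_{lj}\,\partial u_S/\partial a_{ij}=0$, that is,
\begin{displaymath}
 \sum_j\frac{\partial k}{\partial a_{ij}}\,\mathrm{cof}_{lj}(\partial_b)\det(\partial_b)^r\delta(b)=0.
\end{displaymath}
The cofactors are linearly independent, so $k$ is locally constant on $(\R^r\setminus\{0\})^{n-r}$.

If $2\leq r<n$, then $k$ is constant. Replacing $\xi_j$ by $-\xi_j$ shows that $\eta_j=(-1)^{r+1}=(-1)^\theta$ for $j>r$. For $i\leq r$, replace $\xi_i$ by $-\xi_i$ and then reflect the $i$-th coordinate of $\R^n$. This preserves the slice and $u_S$, so $\eta_i=(-1)^\theta$. The last argument also applies if $r=n$.

Hence, unless all $\eta_i$ equal $(-1)^\theta$, we have $r=1$ and $\theta=0$. This proves the second statement. Moreover, for $r=1$ the slice $\xi_1=e_1$ determines $u$, and by parity $k$ is determined by $k(1,\ldots,1)$. So for $\theta=0$ the space of forms $Z$ has dimension at most one, provided that some $\eta_i=-1$.

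Let $\theta=0$ and $\eta_i=1$ for all $i$. The cosine transform $C\rho(\xi):=\int|\langle\xi,v\rangle|\rho(v)\,\ed v$ maps $C_c^\infty(\R^n\setminus\{0\})$ onto $\HH^+$ \cite[Section 3.5]{schneider}. The kernel $u'$ of $Z(C\rho_1,\ldots,C\rho_n)$ thus determines $Z$, and it satisfies $u'(gv)=|\det g|\,u'(v)$. On the open orbit of bases, $u'$ is a multiple of $|\det|$. If this multiple is zero but $u'\neq0$, restrict to a slice as above, with $r<n$. The restriction is supported in $\{b=0\}$ and has degree $n-r>0$ in $b$, which is impossible. Again the dimension is at most one.

Finally, for $\theta=0$ the element $g=-\mathrm{Id}$ shows that $\eta_1\cdots\eta_n=1$. Then $V$ is non-zero and spans the space.
\endproof

We will use the following results. For $h\in\HH$, let $\varphi_h:=V(\cdot,\ldots,\cdot,h)\in\Val_{n-1}$.
\begin{enumerate}
\item[(a)] Every non-zero $\GL(n)$-invariant subspace of $\Val_k^\epsilon$ is dense \cite{alesker01}. For $k<n$, every element of $\Val_k$ is represented by a translation invariant form on $\R^n\times S^{n-1}$ of bidegree $(k,n-1-k)$ \cite{alesker1}.
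\item[(b)] The convolution $\Val_{n-k}\times\Val_{n-l}\to\Val_{n-k-l}$ is continuous, commutative, associative and equivariant under linear maps of determinant $\pm1$. Up to a positive constant, $\varphi_{h_1}*\cdots*\varphi_{h_n}$ equals $V(h_1,\ldots,h_n)\chi$ \cite{bernig_fu06}.
\item[(c)] The Alesker-Fourier transform is a topological isomorphism $\Val_k^\epsilon\to\Val_{n-k}^\epsilon$. It takes products to convolutions and intertwines $g$ with $(g^t)^{-1}$ if $\det g=\pm1$ \cite{alesker11}. The pairings of $\Val_k^\epsilon$ with $\Val_{n-k}^\epsilon$ given by product and convolution are non-degenerate \cite{alesker04, alesker11}.
\end{enumerate}

\begin{Corollary}\label{cor_forms}
Let $1\leq k_i\leq n-1$ with $\sum k_i=n$. Let $\Lambda$ be a continuous multilinear form on $\prod_i\Val_{n-k_i}^{\epsilon_i}$ which is multiplied by $(\det g)^\theta$ under each $g$ with $\det g=\pm1$. If $\theta=0$, then $\Lambda$ is a multiple of the convolution of its arguments. If $\theta=1$ and some $k_i\geq2$, then $\Lambda=0$.
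\end{Corollary}

\proof
Split $\{1,\ldots,n\}$ into blocks of sizes $k_i$. Choose signs $\eta_j$ whose product over the $i$-th block is $\epsilon_i$. If some $k_i\geq2$, we can arrange that one sign is $+1$. The convolutions of the $\varphi_{h_j}$, $h_j\in\HH^{\eta_j}$, over the $i$-th block span an invariant subspace of $\Val_{n-k_i}^{\epsilon_i}$. Since $k_i<n$, some such convolution can be completed to a non-zero mixed volume. The subspace is therefore non-zero, and dense by (a). Insert these convolutions into $\Lambda$ and apply Proposition \ref{prop_mixed} and (b).
\endproof

\proof[Proof of Theorem \ref{thm_translation}]
(i) Equivariance under scalar matrices shows that the values lie in $\Val_k^\epsilon$, where $k=\sum k_i$ and $\epsilon=\prod\epsilon_i$. In particular, the map is zero if $k>n$. The spaces $\Val_0$ and $\Val_n$ are one-dimensional, so we may assume $1\leq k_i\leq n-1$ for all $i$. Conjugation by the Alesker-Fourier transform gives a map $T':\prod\Val_{n-k_i}^{\epsilon_i}\to\Val_{n-k}^\epsilon$. Apply Corollary \ref{cor_forms} to $T'$ if $k=n$, and to $\mu_0*T'(\mu_1,\ldots,\mu_m)$ with $\mu_0\in\Val_k^\epsilon$ if $k<n$. By (c), $T'$ is a multiple of the convolution, which proves the claim.

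(ii) Let $T\neq0$ be such a map and put $\Lambda(\mu_0,\mu_1,\mu_2):=\mu_0*T(\mu_1,\mu_2)$. The degrees of the arguments are $(d_0,d_1,d_2)=(n-j,k,l)$. We first show that $n$ divides $d:=d_0+d_1+d_2$.

Lift the forms in (a) to $\R^n\times(\R^n\setminus\{0\})$. For degree $d_i$, the lifts are the contractions with the Euler field $\sum\xi_s\partial/\partial\xi_s$ of the translation invariant forms of bidegree $(d_i,n-d_i)$ whose coefficients are homogeneous of degree $d_i-n$ in $\xi$. Regarded as a trilinear form in these coefficients, $\Lambda$ is a non-zero generalized function $u$ on $(\R^n\setminus\{0\})^3$ with values in a rational representation of $\GL(n)$. Invariance under $\SL(n)$ and homogeneity show that $u$ is equivariant under $\GL^+(n)$ after twisting this representation by $\det^{\pm d/n}$.

The maximal rank on $\spt u$ is some $r\leq3<n$. Restrict to a slice as in the proof of Proposition \ref{prop_mixed} and expand in derivatives of $\delta(b)$. The matrix $\mathrm{diag}(1,\ldots,1,t)$ preserves the slice and fixes $a$. It acts on the derivatives of $\delta(b)$, and on the rational representation, with integer weights. Hence $d/n$ is an integer.

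It follows that $d=2n$ or $d=n$. If $d=2n$, then $j=k+l-n$. The three numbers $n-d_i$ add up to $n\geq4$, so one of them is at least $2$. Split $\Lambda$ according to the parity of $\mu_0$, and into its even and odd parts under a reflection. By Corollary \ref{cor_forms}, the odd parts vanish and the even parts are multiples of $\mu_0*\mu_1*\mu_2$. This convolution vanishes unless $\mu_0$ has parity $\epsilon\epsilon'$. Hence $T$ is a multiple of the convolution. If $d=n$, then $j=k+l$, and the Alesker-Fourier transform reduces this case to the previous one.
\endproof

We close with the example for $n=3$. The elements of $\Val_1^-$ are the valuations $P\mapsto\int_{S^2}h_P\,\rho$, where $h_P$ is the support function of a convex body $P$, and $\rho$ is smooth, odd and orthogonal to linear functions. Set
\begin{displaymath}
 F(v_1,v_2,v_3):=\det(v_1,v_2,v_3)\log|\det(v_1,v_2,v_3)|.
\end{displaymath}
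The trilinear form $\int F\rho_1\rho_2\rho_3$ is alternating. Under $g\in\SL(3)$, its kernel changes by $-\det(v_1,v_2,v_3)\sum_i\log|gv_i|$. Each summand is linear in one of the variables, so the form is invariant.

The form is non-zero. Otherwise $\prod_i(1-\Pi_i)F=0$, where $\Pi_i$ is the projection onto linear functions of $v_i$. Now $\Pi_1F=\det(v_1,v_2,v_3)(\mathrm{const}+\log|v_2\times v_3|)$, and the terms with several projections are smooth by rotation invariance. So $F$ would be smooth at generic coplanar triples, which it is not.

The function $h:=\int F(v_1,v_2,\cdot)\rho_1(v_1)\rho_2(v_2)\,\ed v_1\,\ed v_2$ on $S^2$ is smooth, again by rotation invariance. Thus $(\rho_1,\rho_2)\mapsto\varphi_h$ is a non-zero skew-symmetric $\SL(3)$-equivariant map $\Val_1^-\times\Val_1^-\to\Val_2^-$.

\end{document}
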